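\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\hcf}{\operatorname{hcf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Chv\'atal-type version of the K\"uhn--Osthus tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde and Treglown proved a P\'osa-type version of the K\"uhn--Osthus theorem on perfect $H$-tilings, and raised the problem of finding a Chv\'atal-type version, that is, a best possible monotone condition on the degree sequence. We show that the K\"uhn--Osthus dichotomy holds for all such conditions at once. If $G$ has no perfect $H$-tiling, then its degree sequence is asymptotically majorised by that of a graph with no perfect fractional tiling. The fractional tiles are the optimal colourings of $H$ when $\hcf(H)=1$, and copies of $K_{\chi(H)}$ otherwise. Together with a variant that allows divisibility obstructions, this gives an asymptotically best possible criterion for every complete multipartite $H$, including cliques. We deduce an explicit condition for every graph $H$. It contains the degree sequence theorems of Treglown and of Hyde and Treglown, and for complete bipartite $H$ it is asymptotically best possible in Chv\'atal's sense.
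\end{abstract}
\maketitle

\section{Introduction}

\subsection{Minimum degree conditions for perfect tilings}
A set of pairwise disjoint copies of a graph $H$ in a graph $G$ is an \emph{$H$-tiling}. It is \emph{perfect} if each vertex of $G$ lies in one of the copies. Throughout, $h:=|H|$ and $r:=\chi(H)\ge2$.

Hajnal and Szemer\'edi~\cite{HS} proved that minimum degree $(1-1/r)n$ forces a perfect $K_r$-tiling in any graph whose order $n$ is divisible by $r$. For general $H$, two more parameters are needed. Let $\sigma(H)$ be the least size of a colour class in a proper $r$-colouring of $H$. Koml\'os~\cite{Kom} showed that almost perfect tilings are governed by the \emph{critical chromatic number}
\[\chi_{cr}(H):=(r-1)\frac{h}{h-\sigma(H)}.\]
Let $\hcf_\chi(H)$ be the highest common factor of all differences between two class sizes in a proper $r$-colouring of $H$, or $\infty$ if all these differences vanish. Let $\hcf_c(H)$ be the highest common factor of the orders of the components of $H$. We write $\hcf(H)=1$ if either $r\ge3$ and $\hcf_\chi(H)=1$, or $r=2$, $\hcf_\chi(H)\le2$ and $\hcf_c(H)=1$.

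\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{ko}
Let $\chi^*(H):=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H):=r$ otherwise. For $n$ divisible by $h$, the minimum degree threshold for a perfect $H$-tiling in an $n$-vertex graph is $(1-1/\chi^*(H))n+O_H(1)$.
\end{thm}

\subsection{Degree sequence conditions for perfect tilings}
Write $d_1(G)\le\dots\le d_n(G)$ for the degree sequence of $G$. Balogh, Kostochka and Treglown~\cite{BKT} conjectured that the Hajnal--Szemer\'edi theorem still holds when $n/r$ vertices have smaller degrees, bounded as in P\'osa's theorem on Hamilton cycles. Li and Zhang~\cite{LZ} recently proved this for $r=3$. Asymptotically, the following is known for all $H$; it builds on work of Hyde, Liu and Treglown~\cite{HLT} on almost perfect tilings.

\begin{thm}[Treglown~\cite{T}; Hyde and Treglown~\cite{HT}]\label{ht}
Let $\eta>0$, $\sigma(H)\le\sigma\le h/r$ and $\omega:=(h-\sigma)/(r-1)$. Suppose that $\hcf(H)=1$ or $\sigma=h/r$. If $n$ is large and divisible by $h$, then every $n$-vertex graph $G$ with
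\[d_i(G)\ge\Big(1-\frac{\omega+\sigma}{h}\Big)n+\frac{\sigma}{\omega}i+\eta n\quad\text{for all }1\le i\le\frac{\omega n}{h}\]
contains a perfect $H$-tiling.
\end{thm}

For Hamilton cycles much more is known. Chv\'atal~\cite{Ch} found a sufficient condition such that every sequence violating it is majorised by the degree sequence of a non-Hamiltonian graph. Hyde and Treglown~\cite[Section 2.1]{HT} discussed such \emph{Chv\'atal-type} results for perfect $H$-tilings, and judged them to be out of reach. Our main result gives an asymptotic one.

We need three definitions. Let $F$ and $G$ be graphs of order $n$. We say that $F$ \emph{$\eta$-majorises} $G$ if
\[d_i(F)\ge d_{\max\{1,\,i-\lfloor\eta n\rfloor\}}(G)-\eta n\quad\text{for all }1\le i\le n.\]

A \emph{profile} of $H$ is a vector $(x_1,\dots,x_r)$ such that $hx_1,\dots,hx_r$ are, in some order, the class sizes of a proper $r$-colouring of $H$. We call $F$ a \emph{space barrier for $H$} if there is a function $w:V(F)\to\mathbb R$ such that
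\[\sum_{v\in V(F)}w(v)<0\qquad\text{and}\qquad\sum_{j=1}^r x_jw(v_j)\ge0\]
for every $r$-clique $v_1\dots v_r$ of $F$ and every profile $x$ of $H$. Averaging over the permutations of a profile shows that $F$ is then also a space barrier for $K_r$.

Finally, let $e_v$, for $v\in V(F)$, be the unit vectors of $\mathbb Z^{V(F)}$. The \emph{vector} of a homomorphism $\phi:H\to F$ is $\sum_{z\in V(H)}e_{\phi(z)}$. Let $L(F)$ be the group generated by these vectors. We call $F$ a \emph{divisibility barrier for $H$} if $e_u-e_v\notin L(F)$ for some $u,v\in V(F)$.

\begin{thm}\label{main}
For every graph $H$ and every $\eta>0$ there is an $n_0$ such that the following holds. Let $G$ be a graph of order $n\ge n_0$, where $h$ divides $n$, and suppose that $G$ has no perfect $H$-tiling.
\begin{itemize}
\item[(i)] If $\hcf(H)=1$, then $G$ is $\eta$-majorised by a space barrier for $H$.
\item[(ii)] For every $H$, the graph $G$ is $\eta$-majorised by a space barrier for $K_r$.
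\item[(iii)] For every $H$, the graph $G$ is $\eta$-majorised by a space barrier for $H$ or by a divisibility barrier for $H$.
\end{itemize}
\end{thm}

Parts (i) and (ii) extend the two cases of Theorem~\ref{ko} from the minimum degree to arbitrary monotone conditions on the degree sequence. They reduce the task of verifying such a condition to a question about fractional tilings.

For complete multipartite $H$, part (iii) has a converse (Proposition~\ref{converse}). It therefore determines, up to the error $\eta n$, which monotone conditions force a perfect $H$-tiling. If moreover $\hcf(H)=1$, or all classes of $H$ have equal size, then (i) and (ii) show that space barriers alone decide the answer.

To apply Theorem~\ref{main} we analyse the degrees of space barriers. Call a set $P$ of vertices of an $n$-vertex graph $G$ \emph{thin} if each of its vertices has degree at most $n-|P|$. Let $\tau(G)$ be the largest number of vertices that can be covered by $r-2$ disjoint thin sets. This depends only on $r$ and the degree sequence.

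\begin{thm}\label{explicit}
For every graph $H$ and every $\eta>0$ there is an $n_0$ such that the following holds. Let $\sigma(H)\le\sigma\le h/r$ and $\omega:=(h-\sigma)/(r-1)$. Let $G$ be a graph of order $n\ge n_0$, where $h$ divides $n$. Suppose that each integer $1\le i\le\omega n/h$ satisfies at least one of the following:
\begin{itemize}
\item[(C1)] $d_i(G)\ge\big(1-\frac{\omega+\sigma}{h}\big)n+\frac{\sigma}{\omega}i+\eta n$;
\item[(C2)] at least $\frac{h-\omega}{\omega}i+\eta n$ vertices of $G$ have degree at least $n-i$;
\item[(C3)] $d_i(G)\ge\tau(G)+\frac{h-\omega}{\omega}i+\eta n$.
\end{itemize}
Then $G$ contains a perfect $H$-tiling in each of these cases:
\begin{itemize}
\item[(a)] $\hcf(H)=1$;
\item[(b)] $\sigma=h/r$;
\item[(c)] $r=2$, and for each $1\le i\le n/2$ either $d_i(G)\ge i+\eta n$ or more than $\eta n$ vertices have degree at least $n-i$.
\end{itemize}
\end{thm}

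Using only (C1) recovers Theorem~\ref{ht}, which our proof does not use. For $H=K_r$, conditions (C1) and (C2) give the asymptotic form of a Chv\'atal-type question of Balogh, Kostochka and Treglown~\cite{BKT}. The case $r=2$, $\sigma=h/2$ follows from a theorem of Knox and Treglown~\cite{KT}.

Condition (C3) goes beyond the question in~\cite{BKT} even for triangles. Suppose that all but at most $\theta n$ vertices have degree at least $(1-\theta)n$, where $\theta+\eta\le1/3$. Then $\tau(G)\le\theta n$, so a triangle factor exists as soon as the remaining vertices have degree at least $(3\theta+\eta)n$.

Several ideas below come from earlier work. The model for Theorem~\ref{main} is Erd\H os's theorem~\cite{E} that every $K_r$-free graph is majorised by an $(r-1)$-partite graph. We use his symmetrisation, and a greedy argument of Murphy~\cite{M}. Describing obstructions by weights and lattices is standard; see~\cite{KM,HJL,La}. Part (iii) is in the spirit of those papers, whereas parts (i) and (ii) remove the lattice obstructions altogether. Hladk\'y, Hu and Piguet~\cite{HHP} used linear programming duality to prove Koml\'os's theorem, and exchanging a vertex with one in a tile is central to~\cite{T,HLT}.

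Section~\ref{opt} discusses optimality and the limits of our results. Sections~\ref{notation} and~\ref{aux} contain notation and standard lemmas. Section~\ref{tools} proves the lemmas on barriers. After an overview in Section~\ref{overview}, we prove Theorems~\ref{main} and~\ref{explicit} in Sections~\ref{pfmain} and~\ref{pfexplicit}.

\section{On the optimality of the results}\label{opt}

One construction appears repeatedly. Given disjoint subsets $A,B,P_1,\dots,P_\ell$ of a set $V$, define
\[J(A,B;P_1,\dots,P_\ell)\]
as follows. Start with the complete graph on $V$. Delete all edges inside each $P_j$, and all edges from $A$ to $V\setminus(B\cup P_1\cup\dots\cup P_\ell)$. In particular, $A$ is independent.

If $\ell=r-2$, then every $r$-clique that meets $A$ also meets $B$. If in addition $|B|<|A|$, then the weights $-1$ on $A$, $1$ on $B$ and $0$ elsewhere make this graph a space barrier for $K_r$. If $B=\emptyset\ne A$, they make it a space barrier for $H$.

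\subsection{Optimality in the sense of Chv\'atal}

\begin{prop}\label{converse}
Let $H$ be complete $r$-partite, and let $F$ be a space barrier or a divisibility barrier for $H$. Then some graph $F'$ on $V(F)$ has no perfect $H$-tiling and satisfies $d_{F'}(v)\ge d_F(v)-1$ for all $v$.
\end{prop}
\begin{proof}
Let $w$ witness that $F$ is a space barrier. In a copy of $H$, choose one vertex $v_j$ uniformly from each class. The total weight of the copy is $h$ times the expectation of $\sum_jx_jw(v_j)$, so it is non-negative. Hence $F$ itself has no perfect $H$-tiling.

Now suppose that $e_u-e_v\notin L(F)$, where we may assume that $d_F(u)\ge d_F(v)$. We may also assume that $F$ has a perfect $H$-tiling, so that $\mathbf 1\in L(F)$. Obtain $F'$ by changing the neighbourhood of $v$ to $N_F(u)\setminus\{v\}$. Mapping $v$ to $u$ and fixing all other vertices is a homomorphism $F'\to F$. A perfect $H$-tiling of $F'$ would therefore give $\mathbf 1+e_u-e_v\in L(F)$, which is impossible.
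\end{proof}

For complete bipartite $H$, the explicit condition in Theorem~\ref{explicit}(c) is already best possible in this sense. Note that (C1) and (C3) coincide when $r=2$.

\begin{prop}
Let $H=K_{\sigma,\omega}$ with $1\le\sigma\le\omega$, and let $h$ divide $n$. Suppose that a sequence of integers $0\le d_1\le\dots\le d_n\le n-1$ violates the hypotheses of Theorem~\ref{explicit}(c) with $\eta=0$. Then some $n$-vertex graph $F$ has no perfect $H$-tiling and satisfies $d_j(F)\ge d_j-1$ for all $j$.
\end{prop}
\begin{proof}
Suppose that (C1) and (C2) both fail at $i$, and let $b:=\lceil\sigma i/\omega\rceil-1$. Then $d_i\le b$, and at most $b$ terms exceed $n-i-1$. So $J(A,B)$ with $|A|=i$ and $|B|=b$ majorises the sequence. A copy of $H$ that meets $A$ has at most $\omega$ vertices in $A$ and at least $\sigma$ in $B$. Thus no $H$-tiling covers $A$.

Otherwise $d_i<i$ and $d_n<n-i$ for some $i\le n/2$. Take disjoint cliques of orders $i$ and $n-i$. If $h$ divides $i$, move one vertex from the first clique to the second.
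\end{proof}

\subsection{Extremal examples for Theorem~\ref{explicit}}
Let $r\ge3$, and let $H$ be the complete $r$-partite graph with one class of size $\sigma$ and $r-1$ classes of size $\omega\ge\sigma$. Let $h$ divide $n$, and fix $1\le i<\omega n/h$. The first two examples adapt constructions in~\cite{BKT,HT}.

\smallskip\noindent\textbf{Extremal Example 1.}
Take $J(A,B;P_1,\dots,P_{r-2})$ with $|A|=i$, $|B|=\lceil\sigma i/\omega\rceil-1$ and all $|P_j|=\omega n/h$. A copy of $H$ meeting $A$ has at most $\omega$ vertices in $A$ and a whole class in $B$, so there is no perfect $H$-tiling. Yet (C1) holds at every index with $-1$ in place of $\eta n$.

\smallskip\noindent\textbf{Extremal Example 2.}
Take $J(A,B)$ with $|A|=i$ and $|B|=\lceil(h-\omega)i/\omega\rceil-1$. A copy of $H$ meeting $A$ has at least $h-\omega$ vertices in $B$, so there is no perfect $H$-tiling. With $\eta=0$, condition (C2) holds at every index other than $i$, and at $i$ it fails by one vertex.

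\smallskip\noindent\textbf{Extremal Example 3.}
Let $G$ be any graph with $\delta(G)\le\tau(G)$, and let $u$ have minimum degree. Take thin sets $P_1,\dots,P_{r-2}$ attaining $\tau(G)$, and remove $u$ from them. In $J(\{u\},\emptyset;P_1,\dots,P_{r-2})$ every degree is at least the corresponding degree in $G$ minus one, and $u$ lies in no $r$-clique. So the starting value $\tau(G)$ in (C3) cannot be lowered, whatever the other degrees are.

\subsection{What remains open}
Our results are asymptotic, and they do not settle the exact conjecture of~\cite{BKT}. Some error term is needed for general $H$: in (C1) it cannot be $o(\sqrt n)$, by~\cite[Section 2.2]{HT}. When $H$ is not complete multipartite, we prove only the sufficiency of our conditions. For $r\ge3$, the best possible criterion is stated in terms of barriers, and we have not reduced it to a list of inequalities. For cliques it is natural to ask for an exact version.

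\begin{ques}
Suppose that $r$ divides $|G|$ and $G$ has no perfect $K_r$-tiling. Is there a space barrier $F$ for $K_r$, of the same order, with $d_i(F)\ge d_i(G)$ for all $i$?
\end{ques}

\section{Notation and definitions}\label{notation}

For a vertex $v$ of a graph $F$, put $c(v):=|F|-d_F(v)$. This counts the non-neighbours of $v$, including $v$ itself. Write $\Gamma(Q)$ for the common neighbourhood of a set $Q$, with $\Gamma(\emptyset)=V(F)$. For $S\subseteq V(F)$, let $\tau_s(S)$ be the largest number of vertices covered by $s$ disjoint subsets of $S$ that are thin in $F$. Thus $\tau(F)=\tau_{r-2}(V(F))$. Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left.

We use the following test. Suppose that $V(F)=V(G)$ has size $n$. Then $F$ $\eta$-majorises $G$ provided that
\begin{equation}\label{test}
\delta(F)\ge\delta(G)-\eta n,\quad\text{and}\quad d_F(v)\ge d_G(v)-\eta n\ \text{ for all but at most $\eta n$ vertices $v$.}
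\end{equation}

Let $X$ be a finite set of positive vectors in $\mathbb R^r$, each with sum $1$. A \emph{fractional $X$-tiling} of $F$ gives a weight $\mu(K,x)\ge0$ to each ordered $r$-clique $K=(v_1,\dots,v_r)$ and each $x\in X$. The pair $(K,x)$ puts load $\mu(K,x)x_j$ on $v_j$, and the total load on each vertex must be at most $1$. The \emph{size} of the tiling is $\sum\mu(K,x)$. The tiling is \emph{perfect} if its size is $|F|$.

Let $X(H)$ be the set of profiles of $H$. By Farkas' lemma, $F$ is a space barrier for $H$ if and only if it has no perfect fractional $X(H)$-tiling. If $X$ lies in the convex hull of $X(H)$, then each fractional $X$-tiling yields a fractional $X(H)$-tiling of the same size.

\section{Auxiliary results}\label{aux}

\subsection{The regularity lemma}
A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|>\eps|A|$ and $|B'|>\eps|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by less than $\eps$. The next three statements can be found in~\cite{KS}.

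\begin{lem}[Regularity lemma, degree form]\label{reg}
For each $\eps>0$ there is an $M$ with the following property. For every $d\in(0,1)$ and every sufficiently large graph $G$, there are a partition $V_0,V_1,\dots,V_k$ of $V(G)$ with $k\le M$ and a spanning subgraph $G'$ such that:
\begin{itemize}
\item $|V_0|\le\eps|G|$, and $V_1,\dots,V_k$ are independent in $G'$ and have a common size $q$;
\item $d_{G'}(v)>d_G(v)-(d+\eps)|G|$ for all $v$;
\item each pair $(V_i,V_j)$ with $1\le i<j\le k$ is $\eps$-regular in $G'$, with density $0$ or at least $d$.
\end{itemize}
\end{lem}

The \emph{reduced graph} $R$ has vertex set $[k]$, and its edges are the pairs of positive density. If $|G|=n$ and $R$ is a reduced graph of $G-A$, then
\begin{equation}\label{deg}
d_G(v)\le d_R(i)q+(d+2\eps)n+|A|\qquad\text{for all }i\in[k]\text{ and }v\in V_i.
\end{equation}

\begin{fact}\label{slice}
Let $\eps<\theta\le1/2$, and let $(A,B)$ be $\eps$-regular with density at least $d$. Subsets of $A$ and $B$ of sizes at least $\theta|A|$ and $\theta|B|$ form an $(\eps/\theta)$-regular pair with density at least $d-\eps$.
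\end{fact}

\begin{lem}[Key lemma]\label{key}
Let $\eps\ll d,1/\Delta$ and $1/q\ll\eps,1/t$. Obtain $G$ from a graph $R$ by replacing each vertex $i$ with a set $V_i$ of size $q$, and each edge with an $\eps$-regular pair of density at least $d$. Let $Y$ be a graph with at most $t$ vertices and maximum degree at most $\Delta$, and let $\psi:Y\to R$ be a homomorphism. Then $Y$ embeds in $G$ with each vertex $y$ placed in $V_{\psi(y)}$.
\end{lem}

\begin{lem}\label{convert}
Let $1/n\ll\eps\ll d,\theta,1/h$, and let $R$ be a reduced graph of an $n$-vertex graph $G$, with parameters $\eps,d$ and clusters of size $q$. If $R$ has a fractional $X(H)$-tiling of size $\nu$, then $G$ has an $H$-tiling covering at least $\nu q-2\theta n$ vertices.
\end{lem}
\begin{proof}
For each pair $(K,x)$ in turn, embed $\lfloor(1-\theta)\mu(K,x)q/h\rfloor$ further disjoint copies of $H$, each using $hx_j$ vertices of the $j$th cluster of $K$. At all times every cluster has at least $\theta q$ unused vertices. So Fact~\ref{slice} and Lemma~\ref{key} supply the next copy. The number of pairs $(K,x)$ is bounded, so rounding loses only boundedly many vertices.
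\end{proof}

\subsection{Absorbing sets}
Let $S$ be a set of $h$ vertices of $G$. An \emph{$(S,t)$-absorber} is a set $T\subseteq V(G)\setminus S$ of size $ht$ such that $G[T]$ and $G[T\cup S]$ both have perfect $H$-tilings.

\begin{lem}[Nenadov and Pehova~\cite{NP}]\label{absorb}
For all $H$, $t\in\mathbb N$ and $\gamma>0$ there is a $\xi>0$ such that the following holds for large $n$. Suppose that every set $S$ of $h$ vertices of an $n$-vertex graph $G$ has at least $\gamma n$ disjoint $(S,t)$-absorbers. Then there is a set $A$ with $|A|\le\gamma n$ such that $G[A\cup Z]$ has a perfect $H$-tiling whenever $Z\subseteq V(G)\setminus A$, $|Z|\le\xi n$ and $h$ divides $|A|+|Z|$.
\end{lem}

\section{Tools for the proofs}\label{tools}

\subsection{Thin sets}
The first lemma is a form of Murphy's argument~\cite{M}.

\begin{lem}\label{thin}
Let $S\subseteq V(F)$ and $s\ge0$, and suppose that $|S|>\tau_s(S)$. Then $S$ contains an $s$-clique $Q$ with $|V(F)\setminus\Gamma(Q)|\le\tau_s(S)$. In particular, $S$ contains an $(s+1)$-clique.
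\end{lem}
\begin{proof}
List $S$ as $z_1,z_2,\dots$ with $c(z_1)\le c(z_2)\le\dots$. Put $p_0:=0$ and, while $p_{j-1}<|S|$, put $p_j:=p_{j-1}+c(z_{p_{j-1}+1})$. The sets $\{z_i:p_{j-1}<i\le\min\{p_j,|S|\}\}$ are thin and disjoint. Since $|S|>\tau_s(S)$, the numbers $p_1,\dots,p_s$ are all defined, and $p_s\le\tau_s(S)$.

We choose $y_1,\dots,y_s$ in turn, with $c(y_j)\le p_j-p_{j-1}$. The vertices $y_1,\dots,y_{j-1}$ have at most $p_{j-1}$ non-neighbours in total. So one of $z_1,\dots,z_{p_{j-1}+1}$ is adjacent to all of them, and we take it as $y_j$. The clique $Q:=\{y_1,\dots,y_s\}$ is as required. Finally, $\Gamma(Q)$ meets $S$.
\end{proof}

\subsection{Divisibility barriers}
Write $u\sim v$ if $e_u-e_v\in L(F)$. This is an equivalence relation on $V(F)$, and $F$ is a divisibility barrier exactly when it has more than one class.

\begin{lem}\label{hcfone}
If $\hcf(H)=1$ and $\delta(F)>\tau(F)$, then $F$ is not a divisibility barrier for $H$.
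\end{lem}
\begin{proof}
We first show that $u\sim v$ whenever $u$ and $v$ lie in a common $r$-clique. Take a proper $r$-colouring of $H$ with two classes of sizes $a$ and $b$. Map it onto the clique with these classes sent to $u$ and $v$, in both orders. This gives $(a-b)(e_u-e_v)\in L(F)$. Hence $\hcf_\chi(H)(e_u-e_v)\in L(F)$, which suffices if $r\ge3$. If $r=2$, we obtain $2(e_u-e_v)\in L(F)$. In that case $H$ has a component of odd order, and exchanging the images of its two sides gives an odd multiple of $e_u-e_v$. So again $u\sim v$.

Suppose that $r=2$, and let $u,v$ be arbitrary. As $\delta(F)>0$, there are edges $uu'$ and $vv'$. Map $H$ onto $uu'$, and then move one component, of order $t$, onto $vv'$. Since $u\sim u'$ and $v\sim v'$, this shows that $t(e_u-e_v)\in L(F)$. Now $\hcf_c(H)=1$ gives $u\sim v$.

Suppose that $r\ge3$, and let $v$ have maximum degree. The set $V(F)\setminus N(v)$ is thin and has size $c(v)$. For $z\in N(v)$, the set $S:=N(v)\cap N(z)$ therefore satisfies
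\[|S|\ge\delta(F)-c(v)>\tau(F)-c(v)\ge\tau_{r-3}(S).\]
By Lemma~\ref{thin}, $S$ contains an $(r-2)$-clique. Thus $z\sim v$ for all $z\in N(v)$.

Now let $z$ be any vertex. Lemma~\ref{thin} gives an $(r-2)$-clique $Q\subseteq N(z)$ such that $\Gamma(Q)$ misses fewer than $\delta(F)$ vertices. So every vertex of $F$ has a neighbour in $\Gamma(Q)$. In particular, each vertex of $\Gamma(Q)$ lies in an $r$-clique containing $Q$. Since $Q\ne\emptyset$, all vertices of $\Gamma(Q)$ are equivalent. They include $z$ and a neighbour of $v$, so $z\sim v$.
\end{proof}

For arbitrary $H$, divisibility barriers can be replaced by space barriers for $K_r$.

\begin{lem}\label{split}
Let $F$ be a divisibility barrier for $H$ of order $n$.
\begin{itemize}
\item[(i)] There is a graph $F'=J(A,B;P_1,\dots,P_{r-2})$ on $V(F)$ with $|B|<|A|$ and $d_{F'}(v)\ge d_F(v)-1$ for all $v$.
\item[(ii)] If $r=2$, there is an integer $0\le x\le n/2$ such that all degrees in $F$ are at most $n-x$, and at least $\max\{x,1\}$ of them are at most $x$.
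\end{itemize}
\end{lem}
\begin{proof}
If $N(u)\cap N(v)$ contains an $(r-1)$-clique $Q$, then $u\sim v$. Indeed, we can map $H$ onto $Q\cup\{u\}$ and then move one vertex from $u$ to $v$. Hence $V:=V(F)$ has a partition into non-empty sets $U,W$ such that
\begin{equation}\label{cut}
\text{no $u\in U$ and $w\in W$ have an $(r-1)$-clique in their common neighbourhood.}
\end{equation}

We deduce (i) from (\ref{cut}) alone, by induction on $r\ge2$. Let $v$ have maximum degree.

\emph{Case 1: $N(v)$ meets both $U$ and $W$.} Then $r\ge3$, and $F[N(v)]$ satisfies (\ref{cut}) with $r-1$ in place of $r$. By induction we obtain $A,B,P_1,\dots,P_{r-3}\subseteq N(v)$. Put $P_{r-2}:=V\setminus N(v)$. Each vertex of $N(v)$ is joined in $F'$ to all of $P_{r-2}$, so it loses at most one in degree. Each vertex of $P_{r-2}$ has degree $d_F(v)$ in $F'$. So $F'$ is as required.

\emph{Case 2: $N(v)$ misses one of the parts, say $U$.} Let $a:=|U|$. Then every degree in $F$ is at most $n-a$. Let $A$ consist of $a$ vertices of smallest degree. Put $D:=d_a(F)$ and $\tau:=\tau_{r-2}(V\setminus A)$.

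We claim that $D\le a+\tau$. Suppose not. Some $u\in U$ has degree at least $D$, so $|N(u)\setminus A|>\tau$. By Lemma~\ref{thin}, there is an $(r-2)$-clique $Q\subseteq N(u)$ such that $\Gamma(Q)$ misses at most $\tau$ vertices. Then $N(u)\cap\Gamma(Q)$ has more than $a$ vertices, so it contains some $y\notin A$. Since $d_F(y)\ge D$, the set $N(y)\cap\Gamma(Q)$ also has more than $a$ vertices, so it contains some $w\in W$. The clique $Q\cup\{y\}$ lies in $N(u)\cap N(w)$, contradicting (\ref{cut}).

Take disjoint thin sets $P_1,\dots,P_{r-2}\subseteq V\setminus A$ of total size $\tau$. Let $B$ consist of $a-1$ further vertices, or of all remaining vertices if there are fewer. In $F'$:
\begin{itemize}
\item the vertices of $A$ have degree $a-1+\tau\ge D-1$ or degree $n-a$;
\item the vertices of $P_j$ have degree $n-|P_j|$;
\item all other vertices have degree at least $n-a-1$.
\end{itemize}
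This proves (i).

For (ii), let $N(U)$ and $N(W)$ be the unions of the neighbourhoods of the vertices of $U$ and of $W$. They are disjoint by (\ref{cut}), so we may assume that $x:=|N(U)|\le n/2$. Degrees in $U$ are at most $x$, and degrees in $W$ are at most $n-x$. We are done if $|U|\ge x$. Otherwise we use the $x$ vertices of $N(U)$, whose neighbours all lie in $U$.
\end{proof}

\subsection{Space barriers}
Let $0<\alpha\le\beta$ satisfy $\alpha+(r-1)\beta=1$, and put $\mathbf b:=(\alpha,\beta,\dots,\beta)$. For a graph $F$ of order $n$, define
\[f_F(x):=\min\Big\{(1-\alpha-\beta)n+\frac{\alpha}{\beta}x,\ \ \tau(F)+\frac{1-\beta}{\beta}x\Big\}.\]

\begin{lem}\label{lp}
Suppose that the largest fractional $\{\mathbf b\}$-tiling of $F$ has size $n-s$, where $s>0$. Then there is a real number $x$ with $\alpha\beta s\le x\le\beta n$ such that
\begin{itemize}
\item[(F1)] at least $x$ vertices of $F$ have degree at most $f_F(x)$;
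\item[(F2)] at most $(1-\beta)x/\beta$ vertices of $F$ have degree greater than $n-x$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V:=V(F)$ and let $*$ be a new symbol. A \emph{tile} is a tuple $T=(t_1,\dots,t_r)$ of elements of $V\cup\{*\}$ whose entries in $V$ are distinct and pairwise adjacent. The symbol $*$ may be repeated. A tile of weight $\mu(T)$ puts load $\mu(T)b_j$ on $t_j$, where $b_j$ is the $j$th entry of $\mathbf b$.

Choose weights $\mu\ge0$ so that each vertex of $V$ has load exactly $1$ and the load $t$ on $*$ is as small as possible. The tiles $(v,*,\dots,*)$ show that this linear program is feasible. The total weight is $n+t$, and the tiles containing $*$ have total weight at most $t/\alpha$. Hence $t\ge\alpha s$.

By duality and complementary slackness, there is $w:V\cup\{*\}\to\mathbb R$ with $w(*)=1$ such that
\[w(T):=\sum_jb_jw(t_j)\ge0\quad\text{for every tile }T,\]
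with equality when $\mu(T)>0$. Let $V^+$ and $V^-$ be the sets of vertices of $V$ on which $w$ is positive and negative, respectively. From now on, consider only tiles with $\mu(T)>0$. In such a tile we may assume that $w(t_1)$ is the largest of the values $w(t_j)$. If $\alpha<\beta$, this holds because permuting a tile gives a tile. If $\alpha=\beta$, we may reorder the entries.

Call a tile \emph{active} if it meets $V^-$. In an inactive tile, $w$ vanishes on every entry. In an active tile, $w(t_1)>0$, and $w(t_j)<0$ for some $j\ge2$. Let $m$ be the total weight of the active tiles, and put $x:=\beta m$. Counting loads gives
\begin{equation}\label{loads}
|V^-|\ge x\qquad\text{and}\qquad t+|V^+|\le(1-\beta)m.
\end{equation}
In particular, $x\ge\beta t\ge\alpha\beta s$.

Since every vertex has load $1$, each $v\in V$ satisfies
\begin{equation}\label{count}
c(v)=\sum_T\mu(T)\sum_{j:\,t_j\in V\setminus N(v)}b_j.
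\end{equation}
Suppose that $w(v)\le0$ and $T$ is active. Then $t_j\in V\setminus N(v)$ for some $j\ge2$, as otherwise $(v,t_2,\dots,t_r)$ would be a tile on which $w$ is negative. So (\ref{count}) gives $c(v)\ge x$. Together with (\ref{loads}), this proves (F2).

Now let $v\in V^-$. The set $N(v)\setminus V^+$ contains no $(r-1)$-clique, since with $v$ such a clique would form a tile on which $w$ is negative. By Lemma~\ref{thin} and (\ref{loads}),
\[d_F(v)\le\tau(F)+(1-\beta)x/\beta.\]
It also follows that each inactive tile has at least two entries outside $N(v)$. By (\ref{count}),
\[c(v)\ge\beta m+(\alpha+\beta)(n+t-m)\ge(\alpha+\beta)n-\alpha x/\beta.\]
These two bounds and (\ref{loads}) prove (F1).

If $x\le\beta n$, we are done. Otherwise $V^-$ has more than $\beta n$ vertices, each of degree less than $(1-\beta)n=f_F(\beta n)$. Then (F1) and (F2) hold with $\beta n$ in place of $x$, and $\beta n\ge\alpha\beta s$.
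\end{proof}

\section{Proof overview}\label{overview}

Suppose that no relevant barrier $\eta$-majorises $G$. A blow-up of a reduced graph $R$ of $G$ does $\eta$-majorise $G$, so $R$ has a perfect fractional tiling. This gives an almost perfect $H$-tiling, even after a small set of vertices has been put aside.

To absorb the remaining vertices we need two further properties. First, every vertex of $G$, however atypical, must attach to an $r$-clique of $R$. If this failed, Lemma~\ref{thin} would produce a barrier as in Extremal Example~3. Second, $R$ must not be a divisibility barrier. When $\hcf(H)=1$, this follows from Lemma~\ref{hcfone}. Given both properties, any two vertices of $G$ can be exchanged with the help of a bounded set, as in the method of Lo and Markstr\"om~\cite{LM}. This provides the absorbers.

Lemma~\ref{split} then gives part (ii) of Theorem~\ref{main}. Theorem~\ref{explicit} follows by comparing (C1)--(C3) with the conclusion of Lemma~\ref{lp}.

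\section{Proof of Theorem~\ref{main}}\label{pfmain}

Part (ii) follows from part (iii), applied with $\eta/2$. Indeed, a space barrier for $H$ is a space barrier for $K_r$, and Lemma~\ref{split}(i) replaces a divisibility barrier by a space barrier for $K_r$.

For (i) and (iii), we may assume that $\eta<1$. Let $G$ have large order $n$ divisible by $h$. Suppose that $G$ is not $\eta$-majorised by a space barrier for $H$. If $\hcf(H)\ne1$, suppose also that it is not $\eta$-majorised by a divisibility barrier for $H$. We must find a perfect $H$-tiling.

\subsection{Applying the regularity lemma}

\begin{claim}\label{inherit}
Let $|A|\le\eta n/10$, and let $R$ be a reduced graph of $G-A$ with parameters $\eps,d\le\eta/10$. Then $R$ is not a space barrier for $H$. If $\hcf(H)\ne1$, it is not a divisibility barrier for $H$ either.
\end{claim}
\begin{proof}
Add $V_0\cup A$ to one cluster $V_\ell$, and let $F$ be the graph on $V(G)$ in which two vertices are adjacent exactly when their clusters are adjacent in $R$. By (\ref{deg}), every $v\notin V_0\cup A$ has $d_F(v)\ge d_G(v)-\eta n$. The other vertices number at most $\eta n$, and they have the same degree in $F$ as the original vertices of $V_\ell$. So $F$ $\eta$-majorises $G$, by (\ref{test}).

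If $w$ witnesses that $R$ is a space barrier, choose $\ell$ with $w(\ell)<0$. Giving each vertex the weight of its cluster shows that $F$ is a space barrier. If $R$ is a divisibility barrier, then so is $F$, because the projection $F\to R$ maps $L(F)$ into $L(R)$. Both conclusions contradict our assumptions.
\end{proof}

Choose $\eps\ll d\ll\eta,1/h$, and apply Lemma~\ref{reg} to $G$. Let $R$ be the reduced graph, with $k\le M$ clusters of size $q\ge n/(2M)$.

\subsection{Attaching every vertex to a clique}

\begin{claim}\label{cover}
We have $\tau(R)q<\delta(G)-\eta n/2$.
\end{claim}
\begin{proof}
Suppose not. Take $r-2$ disjoint thin sets of $R$ attaining $\tau(R)$, and let $P_1,\dots,P_{r-2}$ be the corresponding unions of clusters. By (\ref{deg}), each $v\in P_j$ satisfies $d_G(v)\le n-|P_j|+\eta n$.

Let $u$ have minimum degree in $G$, and remove it from the sets $P_j$. Then $F:=J(\{u\},\emptyset;P_1,\dots,P_{r-2})$ is a space barrier for $H$. We have $d_F(u)\ge\tau(R)q-1\ge\delta(G)-\eta n$. Vertices of $P_j$ have degree $n-|P_j|$ in $F$, and all other vertices have degree at least $n-2$. So $F$ $\eta$-majorises $G$, a contradiction.
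\end{proof}

Claim~\ref{cover} and (\ref{deg}) give $\delta(R)>\tau(R)$. By Lemma~\ref{hcfone} if $\hcf(H)=1$, and by Claim~\ref{inherit} otherwise,
\begin{equation}\label{lattice}
e_i-e_j\in L(R)\qquad\text{for all }i,j\in[k].
\end{equation}

For $u\in V(G)$, let $S_u$ be the set of $i\in[k]$ with $|N_G(u)\cap V_i|\ge\eta q/10$. Then
\[|S_u|q\ge\delta(G)-\eps n-\eta n/10>\tau(R)q.\]
By Lemma~\ref{thin}, $S_u$ contains an $(r-2)$-clique $Q$ such that $\Gamma(Q)$ misses at most $\tau(R)$ vertices of $R$. Choose $y\in S_u\cap\Gamma(Q)$, and then a neighbour $i(u)$ of $y$ in $\Gamma(Q)$. Put $Q_u:=Q\cup\{y\}$. Thus $Q_u\subseteq S_u$, and $Q_u\cup\{i(u)\}$ is an $r$-clique of $R$.

\subsection{Exchanging two vertices}

\begin{claim}\label{connect}
There is an integer $t_0=t_0(M,H)$ with the following property. For all distinct $u,v\in V(G)$ and every set $Z$ of at most $\eta q/40$ vertices, there is a set $C\subseteq V(G)\setminus(Z\cup\{u,v\})$ with $|C|\le t_0$ such that $G[C\cup\{u\}]$ and $G[C\cup\{v\}]$ both have perfect $H$-tilings.
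\end{claim}
\begin{proof}
Write $i:=i(u)$ and $j:=i(v)$. Fix homomorphisms $\phi_u$ and $\phi_v$ from $H$ onto the cliques $Q_u\cup\{i\}$ and $Q_v\cup\{j\}$. By (\ref{lattice}), there are multisets $\Phi$ and $\Psi$ of homomorphisms $H\to R$ whose vector sums $\mathbf p$ and $\mathbf p'$ satisfy
\[\mathbf p-e_i=\mathbf p'-e_j.\]
There are only finitely many possibilities for $R$, $i$ and $j$, so the sizes of $\Phi$ and $\Psi$ can be bounded in terms of $M$ and $H$. Add both $\phi_u$ and $\phi_v$ to each multiset, and update $\mathbf p$ and $\mathbf p'$.

Take an abstract set $C$ in which the number of elements of \emph{type} $\ell$ is the $\ell$th coordinate of $\mathbf p-e_i$. Give $u$ type $i$ and $v$ type $j$. On $C\cup\{u\}$, place disjoint copies of $H$, one for each member of $\Phi$, with the types that member prescribes and with $u$ in a copy given by $\phi_u$. Likewise place copies given by $\Psi$ on $C\cup\{v\}$, with $v$ in a copy given by $\phi_v$. As $\Phi$ contains both $\phi_u$ and $\phi_v$, there are enough elements of each type to make the copies containing $u$ and $v$ disjoint.

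Let $Y$ be the union of the two tilings. It has maximum degree at most $2h$, and the types define a homomorphism $Y\to R$. The sets $N_Y(u)$ and $N_Y(v)$ are disjoint, and their elements have types in $Q_u$ and $Q_v$ respectively.

Choose pairwise disjoint sets of size $\lfloor\eta q/40\rfloor$, all avoiding $Z\cup\{u,v\}$, as follows:
\[V_\ell^u\subseteq V_\ell\cap N_G(u)\ \ (\ell\in Q_u),\qquad V_\ell^v\subseteq V_\ell\cap N_G(v)\ \ (\ell\in Q_v),\qquad V'_\ell\subseteq V_\ell\ \ (\ell\in[k]).\]
By Fact~\ref{slice}, any two of these sets lying in adjacent clusters form a $(50\eps/\eta)$-regular pair of density at least $d/2$ in $G'$. Apply Lemma~\ref{key} with $\Delta=2h$ to embed $Y[C]$. An element of type $\ell$ goes to $V^u_\ell$ if it lies in $N_Y(u)$, to $V^v_\ell$ if it lies in $N_Y(v)$, and to $V'_\ell$ otherwise. The image of $C$ is the required set.
\end{proof}

\subsection{Completing the perfect tiling}
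Let $t:=t_0+1$ and $\gamma\ll1/t,1/M,\eta,1/h$. Consider any set $S=\{s_1,\dots,s_h\}$ of vertices, and any set $Z$ of at most $ht\gamma n$ vertices.

Since $R$ contains an $r$-clique, Fact~\ref{slice} and Lemma~\ref{key} give a copy of $H$ avoiding $S\cup Z$, with vertices $y_1,\dots,y_h$ say. Use Claim~\ref{connect} to choose a set $C_\ell$ for each pair $s_\ell,y_\ell$, avoiding $S$, $Z$ and all vertices chosen so far. Put
\[T:=\{y_1,\dots,y_h\}\cup C_1\cup\dots\cup C_h.\]
The sets $C_\ell\cup\{y_\ell\}$ give a perfect $H$-tiling of $G[T]$. The sets $C_\ell\cup\{s_\ell\}$ and the copy on $y_1,\dots,y_h$ give one of $G[T\cup S]$. Adding further disjoint copies of $H$ to $T$, we obtain an $(S,t)$-absorber avoiding $Z$. Repeating this gives at least $\gamma n$ disjoint $(S,t)$-absorbers.

Let $A$ and $\xi$ be given by Lemma~\ref{absorb}. Choose $\eps'\ll d',\theta\ll\xi,\eta,1/h$, and take a reduced graph of $G-A$ with parameters $\eps',d'$. By Claim~\ref{inherit}, it has a perfect fractional $X(H)$-tiling. By Lemma~\ref{convert}, $G-A$ has an $H$-tiling that leaves at most $(\eps'+2\theta)n\le\xi n$ vertices uncovered. Since $h$ divides $n$, these vertices together with $A$ have a perfect $H$-tiling. This proves Theorem~\ref{main}.\qed

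\section{Proof of Theorem~\ref{explicit}}\label{pfexplicit}

Put $\alpha:=\sigma/h\ge1/h$ and $\beta:=\omega/h\ge1/r$, and define $\mathbf b$ and $f_F$ as in Section~\ref{tools}. We say that a graph $G$ of order $n$ is \emph{$\eta$-good} if each integer $1\le i\le\beta n$ satisfies (C1), (C2) or (C3). Note that one of (C1) and (C3) holds at $i$ exactly when $d_i(G)\ge f_G(i)+\eta n$. The function $f_G$ is increasing, with slope at most $r-1$.

The vector $\mathbf b$ lies in the convex hull of $X(H)$. To see this, take a profile with first entry $\sigma(H)/h$. Average it over the permutations of the other entries, and also over all permutations. Then $\mathbf b$ lies on the segment between these two averages.

\subsection{Comparing the degree sequences}

\begin{lem}\label{compare}
Let $0<\rho\le\eta/(10r)$, and let $n$ be large in terms of $\rho$. Suppose that $G$ is an $\eta$-good graph of order $n$ and that $F$ $\rho$-majorises $G$. If $0<x\le\beta n$ satisfies \textup{(F1)} and \textup{(F2)}, then $x\le3\rho n$ and $\delta(G)<f_G(1)+\eta n$.
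\end{lem}
\begin{proof}
Order the vertices of both graphs by degree. For $j>\lfloor\rho n\rfloor$, match the $j$th vertex of $F$ to the $(j-\lfloor\rho n\rfloor)$th vertex of $G$, whose degree is larger by at most $\rho n$. The image of a thin set of $F$ becomes thin in $G$ after deleting at most $\lceil\rho n\rceil$ vertices. Hence $\tau(F)\le\tau(G)+r\rho n$, and so $f_F\le f_G+r\rho n$.

Suppose that $x>3\rho n$, and let $i:=\lfloor x-2\rho n\rfloor$. Then $1\le i\le\beta n$ and $x-i\le3\rho n$. If $d_i(G)\ge f_G(i)+\eta n$, then
\[d_{\lceil x\rceil}(F)\ge d_i(G)-\rho n\ge f_F(x)+\eta n-4r\rho n>f_F(x),\]
contrary to (F1). So (C2) holds at $i$. Then at least
\[\frac{1-\beta}{\beta}i+\eta n-\rho n>\frac{1-\beta}{\beta}x\]
vertices of $F$ have degree at least $n-i-\rho n>n-x$, contrary to (F2).

Thus $x\le3\rho n$. Now (F1) gives $\delta(G)\le f_F(x)+\rho n\le f_G(1)+4r\rho n<f_G(1)+\eta n$.
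\end{proof}

\subsection{Almost perfect tilings}
The next statement needs none of the assumptions (a)--(c).

\begin{prop}\label{almost}
For all $\eta,\xi>0$, every sufficiently large $\eta$-good graph $G$ has an $H$-tiling covering all but at most $\xi|G|$ vertices.
\end{prop}
\begin{proof}
Let $n:=|G|$ and $\eps\ll d,\theta\ll\xi,\eta,1/h$. Put $\rho:=d+2\eps$, and let $R$ be a reduced graph of $G$. Define $F$ on $V(G)$ by joining adjacent clusters completely, and joining each vertex of $V_0$ to all other vertices. By (\ref{deg}), $F$ $\rho$-majorises $G$.

By Lemmas~\ref{lp} and~\ref{compare}, $F$ has a fractional $\{\mathbf b\}$-tiling of size at least $n-3\rho n/(\alpha\beta)$. The cliques meeting $V_0$ have total weight at most $\eps n/\alpha$. Discard them, project the others to $R$, and divide the weights by $q$. This yields a fractional $X(H)$-tiling of $R$ of size at least $(1-\xi/2)n/q$. Lemma~\ref{convert} completes the proof.
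\end{proof}

\subsection{Completing the proof}
Let $G$ be as in Theorem~\ref{explicit}.

\smallskip\noindent\textbf{Case 1: at least $\eta n$ vertices have degree $n-1$.}
Let $Z$ consist of $\lceil\eta n/2\rceil$ such vertices. Deleting $Z$ does not change $c(v)$ for any other vertex $v$. So $\tau(G-Z)\le\tau(G)$, and $G-Z$ is $(\eta/3)$-good. By Proposition~\ref{almost}, $G-Z$ has an $H$-tiling leaving at most $|Z|/h$ vertices uncovered. Each of these forms a copy of $K_h$ with $h-1$ unused vertices of $Z$. The rest of $Z$ is a clique of order divisible by $h$. Thus $G$ has a perfect $H$-tiling.

\smallskip\noindent\textbf{Case 2: fewer than $\eta n$ vertices have degree $n-1$.}
Then (C2) fails at $i=1$, so
\begin{equation}\label{mindeg}
\delta(G)\ge f_G(1)+\eta n.
\end{equation}
Suppose that $G$ has no perfect $H$-tiling, and put $\rho:=\eta/(10r)$. By Lemmas~\ref{lp} and~\ref{compare} and by (\ref{mindeg}), every graph that $\rho$-majorises $G$ has a perfect fractional $\{\mathbf b\}$-tiling. Such a graph is therefore not a space barrier for $H$. In case (a), this contradicts Theorem~\ref{main}(i). In case (b), we have $\mathbf b=(1/r,\dots,1/r)$, and we obtain a contradiction to Theorem~\ref{main}(ii).

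In case (c), Theorem~\ref{main}(iii) now gives a divisibility barrier $F$ that $\rho$-majorises $G$. Let $x$ be as in Lemma~\ref{split}(ii). Then $x\ge\delta(F)\ge\delta(G)-\rho n>3\rho n$ by (\ref{mindeg}). Put $i:=\lfloor x-2\rho n\rfloor$, so that $1\le i\le n/2$. If $d_i(G)\ge i+\eta n$, then $d_x(F)\ge i+\eta n-\rho n>x$. Otherwise more than $\eta n$ vertices of $G$ have degree at least $n-i$, so some vertex of $F$ has degree at least $n-i-\rho n>n-x$. Both outcomes contradict the choice of $x$. This proves Theorem~\ref{explicit}.\qed

\end{document}
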